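# Dispersing billiards with corners and infinite horizon: unconditional exponential mixing and superdiffusion

Claude

*Autonomous unpublished manuscript*

## 1. Results

Let $Q\subsetneq\mathbb T^2$ be the closure of a connected open set bounded by finitely many disjoint simple closed curves. We call $Q$ *admissible* if these curves consist of finitely many compact dispersing $C^3$ arcs of curvature $K>0$, and the interior angle at every corner lies in $(0,2\pi)$. These are the tables of types A–D in [CM].

Write $F$ for the collision map, $\tau$ for the free flight, and
$$d\mu=\frac{\cos\varphi\,dr\,d\varphi}{2|\partial Q|}$$
for the invariant measure. A *corridor* $H$ is a maximal open strip in the lifted table $\tilde Q\subset\mathbb R^2$. It has a width $d_H$ and a primitive period $e_H\in\mathbb Z^2$.

A bounded function $f$ is *dynamically Hölder* if $|f(x)-f(y)|\le L\beta^{s_\pm(x,y)}$ on unstable, respectively stable, manifolds. Here $\beta\in(0,1)$, and $s_\pm$ are the forward and backward separation times, as in [BN]. With the least such $L$, put $\|f\|_\beta=\|f\|_\infty+L$.

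### Previous results

Exponential mixing for smooth scatterers is due to Young [Y] and Chernov [C]. For corners and finite horizon, De Simoi and Tóth [DT] removed the complexity hypothesis of [C].

For corners and infinite horizon, the best result I know is that of Brown and Nándori [BN]. They prove exponential mixing and the central limit theorem if no corner touches a corridor, or if both of the following hold:

- **(A1)** Each side of each corridor touches $\partial Q$ at exactly one point of the torus.
- **(A2)** No arc is tangent to a corridor at a corner.

They expect these conditions to be unnecessary. They also conjecture a $\sqrt{n\log n}$ limit law for the particle's position [BN, Remark 6].

For smooth scatterers, that law was predicted by Bleher [B] and proved by Szász and Varjú [SV]. Chernov and Dolgopyat [CD] proved the invariance principle. The later refinements I know also assume smooth scatterers. This account of the literature is from memory.

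### New results

We remove both conditions and prove the conjecture in functional form.

**Theorem A.** *For every admissible table and every $\beta\in(0,1)$, there are $C$ and $\rho<1$ such that*
$$|\operatorname{Cov}_\mu(f,g\circ F^n)|\le C\|f\|_\beta\|g\|_\beta\,\rho^n .$$
*Every real dynamically Hölder observable satisfies the central limit theorem, possibly with zero variance.*

This covers, for example, a small Reuleaux triangle with a horizontal one-sided tangent at a vertex, which violates (A2). Cusps cannot be allowed, since the standard central limit theorem then fails [BCD].

**Theorem B.** *Let $Q$ be any admissible table with infinite horizon. Summing over corridors modulo $\mathbb Z^2$, set*
$$\Sigma=\frac1{|\partial Q|}\sum_H\frac{d_H^2}{|e_H|}\,e_H\otimes e_H .$$
*Let $P_j\in\mathbb R^2$ be the position of the $j$-th collision, linearly interpolated in $j$. Under any probability measure absolutely continuous with respect to $\mu$,*
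$$\left(\frac{P_{ns}-P_0}{\sqrt{n\log n}}\right)_{0\le s\le1}$$
*converges in law in $C([0,1],\mathbb R^2)$ to Brownian motion with covariance $\Sigma$.*

*The same holds for the flow with any absolutely continuous initial law, normalization $\sqrt{t\log t}$, and covariance $|\partial Q|\,\Sigma/(\pi|Q|)$.*

Both theorems rest on the following estimate, whose terms are defined in §2.

**Theorem C.** *For every admissible table there is $\Lambda>1$ such that, for all $q\in(0,1)$ and $m\ge1$,*
$$\lim_{\delta\to0}\ \sup_{|W|\le\delta}\ \sum_V\frac{|F^{-m}V|}{|W|}\left(\frac{|W|}{|V|}\right)^q\le C_q\,m^5\Lambda^{-qm}.$$
*Here $W$ ranges over u-curves and $V$ over the components of $F^mW$.*

For $q=1$ the sum can be infinite [BN, §5].

Theorem C is proved from elementary billiard geometry. Theorems A and B also use the Chernov–Zhang coupling theorem, which is quoted in §5 and applied as in [BN].

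**Sources of ideas.** Separating off nearly grazing orbits and bounding the complexity of the others comes from [DT]. The exponent $q<1$ comes from [CZ, BN]. Excluding repeated long flights is the idea of [BN, Lemma 9]. The truncation and blocking in §6 follow [CD]. The new ingredients are a one-step bound that needs no classification of corridors, a Jacobi field argument valid for all corner configurations, and the joint tail estimate of Lemma 8.

## 2. Local estimates

We regard $F(x)$ as defined when the flight starts and ends transversally at interior points of arcs and touches the boundary nowhere else. This is an open condition.

Subdivide the arcs, adding corners of angle $\pi$, so that each turns by less than $\pi/2$. This only increases the sum in Theorem C. We work with arcs lifted to the plane. An oriented line *enters* an arc if it meets it transversally from the table side. By convexity it does so at most once.

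A corner is *narrow* if its angle is less than $\pi$. The next lemma is classical [C, §9].

**Lemma 1.** *There are $N$ and $c_0>0$ such that, for all small $\tau_*>0$, a run of consecutive flights shorter than $\tau_*$ has fewer than $N$ flights. At most one collision of the run has $\cos\varphi<c_0$.*

*Proof.* The obstacles are locally convex except at narrow corners. So the run stays within $O(\tau_*)$ of one narrow corner, of angle $\gamma$, and alternates between its two arcs.

Let $\alpha_i\in(0,\pi)$ be the angle at the $i$-th collision between the velocity and the tangent pointing toward the corner. Then $\alpha_{i+1}=\alpha_i+\gamma_i$, where $\gamma_i$ is the angle between the two tangents. Since the arcs are dispersing, $\gamma\le\gamma_i\le\gamma+O(\tau_*)$. This bounds the length of the run.

If two collisions $l$ steps apart both had $\cos\varphi=\sin\alpha<c_0$, then $\pi-O(c_0+\tau_*)<l\gamma<\pi$. This is impossible for small $c_0$ and $\tau_*$. ∎

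A narrow corner cannot lie on a line contained in $\tilde Q$, and there are finitely many corridors modulo $\mathbb Z^2$ (Lemma 3). We therefore fix $\tau_*$ so small that every flight starting within $\tau_*$ of a corridor has length at least $\tau_*$.

### Expansion

With the conventions of [CM], the outgoing direction $\omega$ satisfies $d\omega=K\,dr+d\varphi$. A vector or curve is *increasing* if $dr\,d\varphi\ge0$. We parametrize increasing curves by $\omega$ and let $|W|$ be the variation of $\omega$, which is comparable to Euclidean length. Put $u=dr/d\omega\in[0,1/K]$.

Let the subscript $1$ refer to the next collision. By the formula for $DF$ [CM, Ch. 2], increasing vectors remain increasing, and
$$\cos\varphi_1|dr_1|=\cos\varphi\,|dr|+\tau|d\omega|,\qquad |d\varphi_1|=K_1|dr_1|+|d\omega| .$$
Set $s=\tau+u\cos\varphi$ and $D=\cos\varphi_1+2K_1s$. Then
$$J:=\left|\frac{d\omega_1}{d\omega}\right|=\frac D{\cos\varphi_1}\ge1+2K_{\min}\tau,\qquad u_1=\frac sD. \tag{1}$$
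By Lemma 1, the expansion $J_m$ over $m$ steps satisfies
$$J_m\ge c\Lambda^m,\qquad \Lambda=(1+2K_{\min}\tau_*)^{1/N}. \tag{2}$$

There is $c_*>0$ such that every increasing vector at a point with $\tau\ge\tau_*$ satisfies
$$D\ge c_*\quad\text{at all future collisions.} \tag{3}$$
Indeed, only collisions with $\cos\varphi<c_0$ need checking. Go back to the last flight of length at least $\tau_*$. By Lemma 1 there are fewer than $N$ intervening collisions, all with $\cos\varphi\ge c_0$. At each of them, (1) gives $1/s_i\le1/s_{i-1}+2K_{\max}/c_0$. Thus $s$ is bounded below.

We take the $DF^N$-images of the increasing cones as unstable cones. Their vectors satisfy (3).

Fix a large constant $C_0$. A *u-curve* is a smooth subcurve of $F^jW_0$, $j\ge0$, where $W_0$ is an increasing $C^2$ curve satisfying (3) and $|du/d\omega|\le C_0$. This invariant class contains the unstable curves of bounded curvature. On u-curves,
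$$J\asymp(1+\tau)/\cos\varphi_1 . \tag{4}$$

### Components and distortion

Fix $k_0\ge2$. The two *strips of index* $k\ge k_0$ are given by $(k+1)^{-2}<\pi/2-|\varphi|<k^{-2}$. Give the central strip index $1$. In a strip of index $k$ we have $\cos\varphi\asymp k^{-2}$. Since $|d\varphi_1|\ge|d\omega_1|/2$, a smooth image of an increasing curve meets that strip in a curve of length $O(k^{-3})$.

Cut $W$ wherever one of $F,\dots,F^m$ is undefined or lands on a strip boundary. The $F^m$-images of the remaining intervals are the *components* of $F^mW$.

**Lemma 2.** *The quantity $|du/d\omega|$ is uniformly bounded on u-curves. If $W$ is a u-curve and $V$ is a component of $F^mW$, then $\log J_m$ varies by at most $C|V|^{1/3}$ on $F^{-m}V$.*

*Proof.* Let primes denote $d/d\omega_1$, and put $b=\cos\varphi\,|du/d\omega|$. Since $|d\tau|\le|dr|+|dr_1|$, we have $|s'|\le b/J+C$. Differentiating $u_1=s/D$ and using (3) gives
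$$|u_1'|\le\frac{b\cos\varphi_1}{JD^2}+C,\qquad b_1\le\frac b{J^3}+C .$$
By (2), $b$ stays bounded under iteration. Hence so does $|u_1'|$.

It follows that $|D'|/D\le C$, and so $|(\log J)'|\le C/\cos\varphi_1$. On a one-step component in a strip of index $k$, the variation of $\log J$ is therefore at most $Ck^2|V|\le C|V|^{1/3}$. Sum over the $m$ steps using (2). ∎

Fix $q\in(0,1)$. Constants may now depend on $q$. For a component $V$ of $F^mW$, put
$$p_V=\frac{|F^{-m}V|}{|W|},\qquad w(W,V)=p_V\left(\frac{|W|}{|V|}\right)^q=p_V^{1-q}\left(\frac{|F^{-m}V|}{|V|}\right)^q .$$
Let $G_m(W)=\sum_Vw(W,V)$. If $V'$ is a component of an iterate of $V$, Lemma 2 gives
$$w(W,V')\le C_d\,w(W,V)\,w(V,V'). \tag{5}$$

## 3. Long flights and a one-step bound

**Lemma 3.** *There are finitely many corridors modulo $\mathbb Z^2$. Every sufficiently long flight crosses a corridor $H$ from side to side and has only bounded length outside $H$. In particular, if its angle with $H$ is $\theta$, then*
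$$\tau=d_H/|\sin\theta|+O(1).$$

*Proof.* The obstacles contain a disc. So a half-line in $\tilde Q$ has one of finitely many rational directions. Each side of a corridor contains a corner or a point of tangency in such a direction, which proves finiteness.

By compactness, a long flight $\sigma$ makes a small angle $\theta$ with one of these directions. Let $e$ be its primitive vector. We have $\theta\ne0$, since otherwise $\sigma$ would pass through a translate of its starting point.

There are $C_1,r_1>0$ such that every point of the open obstacle set lies in a connected subset of that set which has diameter at most $C_1$ and contains a disc of radius $r_1$. The parallelogram between the free segments $\sigma$ and $\sigma+e$ has width $|e||\sin\theta|<r_1$. It therefore contains no obstacle point farther than $C_1$ from its short sides.

By periodicity, the line parallel to $e$ through any point of $\sigma$ lies in $\tilde Q$, except for points in two end portions of bounded length. So the middle portion lies in a corridor. The endpoints of $\sigma$ lie outside that corridor. ∎

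Fix a starting arc $\Gamma_0$. For another arc $\Gamma$, put $n_\Gamma=1+\lceil\operatorname{dist}(\Gamma_0,\Gamma)\rceil$. Flights from $\Gamma_0$ to $\Gamma$ have length $n_\Gamma+O(1)$.

When $n_\Gamma$ is large, Lemma 3 assigns the same corridor to all these flights. Indeed, the corridor of one flight separates the two arcs, so every other flight crosses it too, at an angle $O(1/n_\Gamma)$. Their directions therefore satisfy
$$\omega=\alpha+d/n_\Gamma+O(n_\Gamma^{-2}). \tag{6}$$
Here the *type* $(\alpha,d)$ of $\Gamma$ belongs to a fixed finite set, and $d\ne0$. This has three consequences, all trivial for bounded $n_\Gamma$.

- **(a)** For each $n$, boundedly many arcs with $n_\Gamma=n$ can be reached from $\Gamma_0$.
- **(b)** The directions of flights from $\Gamma_0$ to $\Gamma$ lie in an interval of length $Cn_\Gamma^{-2}$.
- **(c)** A given direction is a limit of such directions for at most $B$ arcs $\Gamma$, where $B$ depends only on $Q$.

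For a curve $W$ based on $\Gamma_0$, let $W_\Gamma$ be the set of its points whose next collision is on $\Gamma$.

**Lemma 4.** *There is $\delta_0>0$ such that, for every u-curve with $|W|\le\delta_0$, each $W_\Gamma$ is an interval and $|FW_\Gamma|\le C|W|^{1/9}$.*

*Proof.* Let $x_1,x_2\in W_\Gamma$ have directions $\omega_1<\omega_2$ and landing points $a_1,a_2$. Consider the line of the point of $W$ with direction $\omega\in(\omega_1,\omega_2)$. The signed distance of $a_2$ from this line is
$$\tau(x_2)\sin(\omega_2-\omega)+\int_\omega^{\omega_2}u(t)\cos(\varphi(t)+\omega-t)\,dt .$$
This is positive unless $\tau(x_2)$ and $\min_W\cos\varphi$ are both $O(|W|)$. In that exceptional case, $W$ lies next to a narrow corner between $\Gamma_0$ and $\Gamma$. Its rays are almost tangent to $\Gamma_0$ and point toward the corner, by the proof of Lemma 1. They all hit $\Gamma$, so $W_\Gamma=W$. The same reasoning applies to $a_1$, with the opposite sign.

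We may thus assume that every intermediate line separates $a_1$ from $a_2$. Since $\Gamma$ is convex and turns by less than $\pi/2$, the intermediate rays enter $\Gamma$ at points moving continuously from $a_1$ to $a_2$. By (b), the resulting segments sweep out a region of width at most
$$Cn_\Gamma\min(|W|,n_\Gamma^{-2})\le C|W|^{1/2}.$$
This region is bounded by two free flights and by subarcs of $\Gamma_0$ and $\Gamma$. Any other part of $\partial\tilde Q$ meeting it would belong to a whole boundary component contained in it. That is impossible for small $\delta_0$, so $W_\Gamma$ is an interval.

Next let $U$ be an increasing curve that lands on one arc, with $n_\Gamma=n$, and in one strip, of index $k$. By (b) and (1), $|U|\le Cn^{-2}$ and $|U|\le Cn^{-1}k^{-3}$. Hence
$$nk^2=(nk^3)^{2/3}(n^2)^{1/6}\le C|U|^{-5/6}. \tag{7}$$
For $U\subset W$, (4) gives $|FU|\le C|W|^{1/6}$. Finally,
$$|FW_\Gamma|\le C\sum_k\min(k^{-3},|W|^{1/6})\le C|W|^{1/9}.\qquad∎$$

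**Lemma 5.** *Let $W$ be a u-curve with $|W|\le\delta_0$, and let $k_1\ge1$. The components of $FW$ in strips of index at least $k_1$ have total weight at most $Ck_1^{-q}$. In particular, $G_1(W)\le C$.*

*Proof.* Put $\delta=|W|$ and $p_\Gamma=|W_\Gamma|/\delta$. Each arc and strip gives at most one component $V$. By (4), its weight is at most $Cp_V^{1-q}(n_\Gamma k^2)^{-q}$. Hölder's inequality in $k$ bounds the total weight by
$$Ck_1^{-q}\sum_\Gamma p_\Gamma^{1-q}n_\Gamma^{-q}.$$
We show that the last sum is bounded. By (a) and (b), its terms with $n_\Gamma>1/\delta$ contribute at most
$$C\delta^{q-1}\sum_{n>1/\delta}n^{q-2}\le C .$$

For the other terms, Hölder's inequality reduces the problem to bounding $\sum1/n_\Gamma$ over the arcs that are hit and have $n_\Gamma\le1/\delta$. Discard the boundedly many arcs with $n_\Gamma$ below a large constant, and fix a type. Let $n_0$ be the least remaining value of $n_\Gamma$. By (6), every other value $n\le1/\delta$ satisfies
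$$\frac1{n_0}-\frac1n\le C(\delta+n_0^{-2})\le\frac Cn+\frac1{2n_0}.$$
Thus $n_0\le n\le C'n_0$, and (a) bounds the sum. ∎

## 4. Two applications of Jacobi fields

Consider a sequence of orbits, indexed by $\nu$, that reflect successively from fixed arcs $\Gamma_1,\dots,\Gamma_m$ with $\cos\varphi\ge\eta>0$. Let $L_0^\nu$ be the incoming line and $L_j^\nu$ the line after reflection $j$.

Suppose $L_0^\nu\to L_0$ and $L_0^\nu\ne L_0$. Then the later lines and the collision points converge to limits $L_j$ and $P_j$, which are determined by $L_0,\Gamma_1,\dots,\Gamma_j$. Let $v_j$ be the direction of $L_j$. Let $t_1\le\dots\le t_m$ be the limiting collision times, some of which may coincide.

Extend each arc slightly. Reflection in $\Gamma_j$ is then a local diffeomorphism of the space of lines near $L_{j-1}$. Put $\varepsilon_\nu=\operatorname{dist}(L_0^\nu,L_0)$, and measure displacement from $L_j$ along $(-1)^jv_j^\perp$. This also labels the two sides of $L_j$ by signs.

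Along a subsequence, the displacement of $L_j^\nu$ at time $t$ is $\varepsilon_\nu(\xi_j(t)+o(1))$, where $\xi_j$ is a nonzero affine function. The mirror equation gives
$$\xi_j(t_j)=\xi_{j-1}(t_j),\qquad \xi_j'=\xi_{j-1}'+\frac{2K_j}{\cos\varphi_j}\,\xi_j(t_j).$$
The $\xi_j$ join to form a continuous function $\xi$ on $\mathbb R$, and $\xi\xi'$ is nondecreasing. At a zero of $\xi$, the slope is nonzero and does not jump. Therefore
$$\xi\text{ has at most one zero, and it changes sign there.} \tag{8}$$

For an itinerary $I=(\Gamma_1,\dots,\Gamma_m)$, consider the open set of points over $\Gamma_0$ that follow $I$ with $\cos\varphi>\eta$ at collisions $1,\dots,m$. Let $E_I$ be its closure.

**Lemma 6.** *No point belongs to more than $C(m+1)$ of the sets $E_I$. The constant depends only on $Q$.*

*Proof.* Fix a point $z$ and set $t_0=0$. For each $I$ with $z\in E_I$, choose orbits converging to $z$ and a field $\xi$ as above. Call $[t_j,t_{j+1}]$ the $j$-th *link*.

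*Claim.* Suppose two itineraries agree through $\Gamma_j$, where $j\ge1$. If their fields have the same strict sign $\sigma$ throughout their respective $j$-th links, then their next arcs agree.

Suppose not. Mark the second itinerary with tildes, and assume $t_{j+1}\le\tilde t_{j+1}$. The arc $\Gamma_{j+1}$ is transversal to $L_j$ at $P_{j+1}$ and extends from that point to side $\sigma$.

If $t_{j+1}=\tilde t_{j+1}$, the same is true of $\tilde\Gamma_{j+1}$. We then have two arcs issuing from one corner to the same side of $L_j$. In the boundary orientation, one arrives at the corner and the other leaves it. So $L_j$ cannot enter both, a contradiction.

If $t_{j+1}<\tilde t_{j+1}$, then $\tilde\xi(t_{j+1})$ has sign $\sigma$. Hence $\tilde L_j^\nu$ crosses $\Gamma_{j+1}$ before reaching $\tilde\Gamma_{j+1}$. This is a contradiction provided the crossing comes after the collision with $\Gamma_j$, which is clear when $t_j<t_{j+1}$.

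When $t_j=t_{j+1}$, the arcs $\Gamma_j$ and $\Gamma_{j+1}$ issue transversally from one corner to side $\sigma$, with different tangents. All lines near $L_j$ that pass on this side meet them in the same order. The lines $L_j^\nu$ meet $\Gamma_j$ first, so the lines $\tilde L_j^\nu$ do too. This proves the claim.

By Lemma 1, a zero of $\xi$ belongs to at most $N+1$ consecutive links. So by (8) there are $a\in\{0,\dots,m\}$ and a sign $\sigma$ such that $\xi$ has sign $\sigma$ on links $j<a$ and sign $-\sigma$ on links $j>a+N$.

Given $(a,\sigma)$, the claim determines each next arc unless $j=0$ or $a\le j\le a+N$. At each of those steps, (c) leaves at most $B$ choices. There are therefore at most $2(m+1)B^{N+2}$ itineraries. ∎

**Lemma 7.** *For every $m$ and $\eta>0$ there is $T$ with the following property. If $\tau(x)>T$ and $\tau(F^jx)>T$ for some $1\le j\le m$, then $\cos\varphi(F^ix)<\eta$ for some $1\le i\le j$.*

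*Proof.* Take counterexamples with $T\to\infty$. Pass to a subsequence, decrease $j$ if necessary, and translate. We may then assume that the intermediate flights are bounded, the arcs $\Gamma_1,\dots,\Gamma_j$ are fixed, and the lines converge.

Both $L_0$ and $L_j$ contain half-lines in $\tilde Q$. They therefore have lattice periods $e$ and $e'$, taken in the direction of motion, and lie entirely in $\tilde Q$. Since $L_0$ is transversal to $\Gamma_1$, the point $P_1$ is an endpoint of $\Gamma_1$, at a corner that is not narrow. In particular $L_0^\nu\ne L_0$, so we obtain a field $\xi$. Set $t_1=0$.

Let $\sigma$ be the side of $L_0$ to which $\Gamma_1$ issues. The line $L_0^\nu$ passes $P_1$ on side $\sigma$. It cannot pass $P_1-e$ on that side, since it would then hit $\Gamma_1-e$. Hence
$$\sigma\xi(-|e|)\le0\le\sigma\xi(0).$$
Let $\sigma'$ be the side of $L_j$ to which $\Gamma_j$ issues. The same argument for the outgoing flight gives
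$$\sigma'\xi(t_j)\ge0\ge\sigma'\xi(t_j+|e'|).$$
Thus $\xi$ vanishes in both $[-|e|,0]$ and $[t_j,t_j+|e'|]$. By (8), $t_j=0$ and $\xi(0)=0$.

There are no short flights near $P_1$, so $j=1$. Reflection fixes the tangent of $\Gamma_1$ and reverses orientation, so our sign convention gives $\sigma'=\sigma$. Then $\sigma\xi\le0$ at points on both sides of the zero, contradicting (8). ∎

## 5. Proofs of Theorems C and A

### Proof of Theorem C

Fix $m$ and $k_1>k_0$. Call a component of $F^mW$ *grazing* if it visits a strip of index at least $k_1$ at one of the times $1,\dots,m$.

By Lemma 4, all components up to time $m$ become uniformly short as $|W|\to0$. Lemma 5 and (5) then give
$$\sum_{V\text{ grazing}}w(W,V)\le mC^mk_1^{-q}. \tag{9}$$

The other components have $\cos\varphi>\eta$ at times $1,\dots,m$, for some $\eta=\eta(k_1)>0$. Call a flight *long* if $n_\Gamma>T$. By Lemma 7, we can choose $T$ so that each nongrazing component has at most one long flight. Call a component *regular* if it is nongrazing and has no long flight.

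We count the regular components of $F^jW$ for $j\le m$. Only finitely many itineraries from $\Gamma_0$ have no long flight. By Lemma 6 and compactness, a sufficiently short $W$ meets at most $C(j+1)$ of the corresponding sets $E_I$.

By Lemma 4 and induction, each itinerary occupies an interval of $W$ whose first $j$ images are short. Each image crosses at most one of the finitely many lines bounding strips of index below $k_1$, and crosses it at most once. So each itinerary gives at most $j+1$ regular components. By (2) and Hölder's inequality,
$$\sum_{V\subset F^jW\text{ regular}}w(W,V)\le C(j+1)^{2q}\Lambda^{-qj}. \tag{10}$$
The required smallness of $W$ depends on $m,k_1,T$, but the constant $C$ does not.

For a nongrazing component with one long flight, split its history immediately before and after that flight. Apply (10) to the two regular parts and Lemma 5 to the flight. Using (5) and summing over the $m$ possible positions of the flight, we obtain, for all sufficiently short $W$,
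$$G_m(W)\le Cm^{1+4q}\Lambda^{-qm}+mC^mk_1^{-q}.$$
Let $|W|\to0$ and then $k_1\to\infty$. ∎

### The growth lemma

Choose $m$ and $\delta$ so that $G_m(W)\le1/(2C_d)$ and $G_j(W)\le C$ for $j\le m$, whenever $|W|\le\delta$. Cut longer curves into pieces with lengths in $[\delta/2,\delta]$. This shows that all u-curves satisfy $G_j(W)\le C$ for $j\le m$, and
$$G_m(W)\le1/(2C_d)+C|W|^q.$$
By (5), $G_{j+m}(W)\le\frac12G_j(W)+C|W|^q$. Hence, for some $\vartheta<1$,
$$G_j(W)\le C(\vartheta^j+|W|^q)\qquad(j\ge0). \tag{11}$$
Let $r_j(x)$ be the distance from $F^jx$ to the nearer end of its component. Lemma 2 and (11) give
$$\frac{|\{x\in W:r_j(x)<\varepsilon\}|}{|W|}\le C\varepsilon^q\left(\vartheta^j|W|^{-q}+1\right). \tag{12}$$

### Proof of Theorem A

We use the following result of Chernov and Zhang [CZ], with its standard consequences as in [CM, Ch. 7]. Its application to tables with corners is the reduction used in [BN, §3].

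**Coupling theorem.** *Suppose an admissible table satisfies the growth lemma (12) for some $q\in(0,1]$. For every $\beta\in(0,1)$ there are $C$ and $\rho<1$ with the following property. Let $f_0,\dots,f_a,g_0,\dots,g_b$ be complex functions of modulus at most $1$, with dynamical Hölder constants at most $L$. Then $\Phi=\prod_if_i\circ F^{-i}$ and $\Psi=\prod_ig_i\circ F^i$ satisfy*
$$|\mu(\Phi\cdot\Psi\circ F^j)-\mu(\Phi)\mu(\Psi)|\le C(1+L)\rho^j . \tag{13}$$
*Moreover, real dynamically Hölder observables satisfy the central limit theorem.*

Conditions (A1) and (A2) play no part in this reduction; [BN] uses them to obtain the growth lemma. The other hypotheses of [CZ] are uniform hyperbolicity, regularity of the singularities, curvature and distortion bounds, absolute continuity, and mixing of $\mu$. These are classical for admissible tables, and we take them from [BSC], [C, §§8–9] and [BN, §§2.3, 3].

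For arbitrary corridors, the expansion, curvature and distortion bounds were also rederived in §2. The required power bound on the derivative follows from (7), applied to a maximal vertical segment through $x$ that avoids the singularity set $\mathcal S$ of $F$ (including preimages of strip boundaries):
$$\|D_xF\|\le Cnk^2\le C\operatorname{dist}(x,\mathcal S)^{-5/6}.$$

We have proved (12) for every admissible table, so Theorem A follows. ∎

## 6. Proof of Theorem B

Choose a lift of each original, unsubdivided arc. If the flight of $x$ starts on a chosen lift, it ends on a chosen lift translated by some $\kappa(x)\in\mathbb Z^2$. Writing $S_nf=\sum_{i<n}f\circ F^i$, we have
$$P_n-P_0=S_n\kappa+O(1).$$

Time reversal shows that $\kappa$ has a symmetric distribution. Also, $\kappa$ is constant on each connected component of the domain of $F$. So every bounded function $f$ of $\kappa$ satisfies $\|f\|_{1/2}\le C\|f\|_\infty$.

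### Tails

For each corridor $H$ there are four families of long flights, given by two directions of travel and two directions of crossing. Parametrize a family by its angle $\theta>0$ and its entry point modulo $e_H$. After integration over the entry point, $\mu$ has density $|e_H|\sin\theta/(2|\partial Q|)$ in $\theta$.

By Lemma 3, the part of a family with $\tau>R$ has measure
$$\frac{|e_H|d_H^2}{4|\partial Q|R^2}+O(R^{-3}),$$
and on it $\kappa=\pm\tau e_H/|e_H|+O(1)$. Consequently,
$$\mu(|\kappa|>R)\le CR^{-2},\qquad \mu\big(\kappa\otimes\kappa\,1_{|\kappa|\le R}\big)=(2\Sigma+o(1))\log R. \tag{14}$$

**Lemma 8.** *For $j\ge1$ and large $R$, put $\Pi_j(R)=R^2\mu(\tau>R,\ \tau\circ F^j>R)$. Then*
$$\Pi_j(R)\le C(\vartheta^j+R^{-1/2}),$$
*and $\Pi_j(R)\to0$ as $R\to\infty$ for each fixed $j$.*

*Proof.* Take $q=1/2$, and let $E$ be the event in the statement. A flight longer than $R$ starts within $C/R$ of a side of a corridor, and its direction is within $C/R$ of the corridor's direction.

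For each such side, direction of travel and base point $r$, include these flights in a vertical segment $W_r$ of length comparable to $1/R$. By the choice of $\tau_*$ and (3), $W_r$ is a u-curve.

Let $h(r)$ be the distance from the base point to the side of the corridor. On $W_r$ we have $\cos\varphi\le|h'(r)|+C/R$. Since $h$ has boundedly many intervals of monotonicity per period,
$$\int_{h\le C/R}\big(|h'(r)|+C/R\big)\,dr\le C/R .$$
It follows that $\Pi_j(R)\le C\sup_W|E\cap W|/|W|$, where $W$ ranges over these segments.

Any component $V$ of $F^jW$ meets $\{\tau>R\}$ in length at most $C/R\le C|W|$, because length is measured by direction. By Lemma 2,
$$\frac{|E\cap W|}{|W|}\le C\sum_Vp_V\min\left(1,\frac{|W|}{|V|}\right)\le C\sum_Vw(W,V),$$
where the sums run over components meeting $F^j(E\cap W)$. Now (11) gives the first assertion.

For fixed $j$ and $k_1$, Lemma 7 shows that all these components are grazing once $R$ is large. By (9), $\limsup_R\Pi_j(R)\le jC^{j+1}k_1^{-q}$. Let $k_1\to\infty$. ∎

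### Covariances

Call $A_a=\{2^a\le|\kappa|<2^{a+1}\}$, for integers $a\ge0$, a *shell*.

**Lemma 9.** *Let $f$ be a real function of $\kappa$ with $|f|\le|\kappa|$, supported on at most $p$ shells. Then*
$$\sum_{j\ge0}|\operatorname{Cov}(f,f\circ F^j)|\le Cp. \tag{15}$$
*Moreover, as $R\to\infty$, uniformly in $k\ge1$,*
$$\operatorname{Cov}\big(S_k(\kappa1_{|\kappa|\le R})\big)=k(2\Sigma+o(1))\log R. \tag{16}$$

*Proof.* Let $c_j(a,b)$ be the supremum of $|\operatorname{Cov}(f,g\circ F^j)|$ over functions $f,g$ of $\kappa$ that are bounded by $|\kappa|$ and supported on $A_a,A_b$ respectively. Put $l=\min(a,b)$ and $h=|a-b|$. From (14) and (13),
$$c_j(a,b)\le C2^{-h},\qquad c_j(a,b)\le C2^h4^l\rho^j .$$
For $j\ge1$ and large $l$, we also have
$$c_j(a,b)\le C2^h\,\Pi_j(2^{l-1})+C4^{-l}.$$

Use the second bound when $l$ is bounded or $4^l\le\rho^{-j/2}$. Otherwise use the third bound and Lemma 8. This gives $c_j(a,b)\le C2^h\rho_1^j$ for some $\rho_1<1$. A weighted geometric mean with the first bound yields
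$$c_j(a,b)\le C2^{-h/2}\rho_1^{j/4},$$
which proves (15).

For fixed $j\ge1$ and $h$, Lemma 8 gives $c_j(a,b)\to0$ as $l\to\infty$. By dominated convergence,
$$\sum_{j\ge1}\ \sum_{\min(a,b)=l}c_j(a,b)\longrightarrow0\qquad(l\to\infty).$$
Summing over $l\le\log_2R$, we see that all nonzero lags together contribute $o(\log R)$. Thus (16) follows from (14). ∎

### The invariance principle

For partial sums of any stationary sequence, decomposition into dyadic intervals gives
$$\Big\|\max_{i\le k}|S_i|\Big\|_p\le\sum_{2^l\le k}(k/2^l)^{1/p}\,\|S_{2^l}\|_p . \tag{17}$$
Put $\lambda=\log n$, $b_n=\sqrt{n\lambda}$ and $R=\sqrt n\,\lambda^{-10}$. Define
$$X=\kappa1_{|\kappa|\le R},\qquad Y=\kappa1_{R<|\kappa|\le\sqrt n\lambda}.$$
Both have mean zero. By (14), $\kappa=X+Y$ at all of the first $n$ steps with probability $1-O(\lambda^{-2})$.

**Step 1: $Y$ is negligible.** The function $Y$ is supported on $O(\log\lambda)$ shells, and $\mu(|Y|)\le C/R$. Divide time into $O(\lambda^{10})$ blocks of length $k=\lfloor n\lambda^{-10}\rfloor$.

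The sum of $|Y|$ over a block has mean $O(\sqrt n)=o(b_n)$. By (15), its variance is $O(k\log\lambda)$. By Chebyshev's inequality, the probability that any of these sums exceeds $\varepsilon b_n$ is $O_\varepsilon(\log\lambda/\lambda)$.

Next apply (17), with $p=2$, to the block sums of $Y$. The maximum of $|S_iY|$ over block endpoints has $L^2$ norm $O(\sqrt n\,(\log\lambda)^{3/2})=o(b_n)$. Hence $\max_{i\le n}|S_iY|/b_n\to0$ in probability.

**Step 2: finite-dimensional distributions.** Now divide time into blocks of length $\lfloor\lambda^3\rfloor$, separated by gaps of length $\lfloor\lambda^2\rfloor$. By (15), the sum of $X$ over any collection of these gaps has variance $O(n)=o(b_n^2)$. Each block sum is bounded by $\lambda^3R=o(b_n)$, so finitely many incomplete blocks can be ignored.

Apply (13) successively across the gaps, with factors $\exp(iv\cdot X/b_n)$. The joint characteristic function of the block sums differs from that of independent copies by $O(n\rho^{\lambda^2})=o(1)$.

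The independent copies satisfy Lindeberg's condition, because they are uniformly $o(b_n)$. By (16) and $2\log R\sim\lambda$, the finite-dimensional distributions of $S_{\lfloor ns\rfloor}X/b_n$ converge to those of Brownian motion with covariance $\Sigma$.

**Step 3: tightness.** Expand the fourth moment of a coordinate of $S_kX$, for $k\le n$, and order the four time indices. There are three cases.

- If the first or last gap exceeds $\lambda^2$, the term is $O(R^4\rho^{\lambda^2})$ by (13).
- If the middle gap exceeds $\lambda^2$, the term is a product of two covariances, up to the same error. By (15), these products sum to $O(k^2\lambda^2)$.
- There are $O(k\lambda^6)$ remaining terms. Each is at most $\mu(|X|^4)\le CR^2$ in absolute value.

The errors sum to $o(1)$, so
$$\mu(|S_kX|^4)\le C(k^2\lambda^2+kn\lambda^{-14}).$$
By (17) with $p=4$,
$$\Big\|\max_{i\le k}|S_iX|\Big\|_4\le C\big(\sqrt{k\lambda}+(kn)^{1/4}\lambda^{-5/2}\big).$$
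Therefore
$$\limsup_{n\to\infty}\ \delta^{-1}\mu\Big(\max_{i\le\delta n}|S_iX|>\varepsilon b_n\Big)\le C\delta\varepsilon^{-4}.$$
Letting $\delta\to0$ verifies the standard tightness criterion for stationary sums. This proves the invariance principle under $\mu$.

**Step 4: other initial laws and the flow.** By (14), $\max_{i\le Cn}\tau\circ F^i=o(b_n)$ in probability. In particular, replacing $x$ by $Fx$ changes the normalized path by $o(1)$ in probability. For an ergodic map and random elements with this property, convergence in law under $\mu$ implies the same convergence under every absolutely continuous probability measure [Z].

An absolutely continuous initial law for the flow induces such a law for the preceding collision. By the ergodic theorem, the number of collisions up to time $t$ is almost surely asymptotic to $t/\bar\tau$, where
$$\bar\tau=\mu(\tau)=\pi|Q|/|\partial Q| .$$
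Incomplete flights are negligible by the bound on their maximum. A time change now gives the invariance principle for the flow, with covariance $\Sigma/\bar\tau$. ∎
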